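\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf A short proof of holographic uniqueness in passive imaging}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study radiation solutions $\psi$ of the Helmholtz equation outside a bounded set in $\RR^d$.
For $d=3$, Novikov (2025, J. \'Ec. polytech. Math. 12, 1069--1081) proved that the values of $\Im\psi$ on an interval of a ray determine $\psi$ on the whole ray.
We give a simpler proof. If $\Im\psi$ vanishes on the interval, then the average of $\psi$ over the rotations about the ray is a real-valued radiation solution, and is therefore zero.
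No expansion at infinity is needed, and one argument covers all $d\ge2$.
The consequences for planes and for monochromatic passive imaging are also derived.
\end{abstract}

\section{Introduction}

This work concerns the Helmholtz equation
\begin{equation}\label{eq:H}
\Delta\psi+\kappa^2\psi=0\quad\mbox{in }\cU,\qquad \kappa>0,
\end{equation}
where $\cU\subseteq\RR^d$, $d\ge2$, is open and connected and has bounded complement.
A complex-valued solution $\psi\in C^2(\cU)$ is called a radiation solution if
\begin{equation}\label{eq:S}
\partial_r\psi-i\kappa\psi=o\bigl(r^{(1-d)/2}\bigr)\quad\mbox{as } r=|x|\to+\infty,
\end{equation}
uniformly in $x/|x|$. By a ray we mean a set
\begin{equation}\label{eq:L}
L=\{x_0+s\theta:\ s>0\},\qquad x_0\in\RR^d,\quad \theta\in\mathbb S^{d-1}.
\end{equation}

The key result of Novikov's paper \cite{N} is that, for $d=3$, a radiation solution is determined on a ray $L\subset\cU$ by its imaginary part on any interval of $L$.
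The proof in \cite{N} adapts the holographic method of \cite{N0}. It starts from the convergent expansion of Atkinson \cite{A} and Wilcox \cite{W},
\begin{equation}\label{eq:AW}
\psi(r\theta)=e^{i\kappa r}\sum_{j\ge1}f_j(\theta)\,r^{-j},
\end{equation}
and recovers the coefficients $f_j(\theta)$ successively by a two-point asymptotic formula.
For $d=2$ the analogous series diverges in general. Nair and Novikov \cite{NN2} treated this case by means of Karp's expansion \cite{K} and the results of \cite{NN1}, with data on two opposite rays.
For $d>3$, similar results are expected in Remark~1 of \cite{N}.

Here we prove the theorem of \cite{N} by symmetry instead; see Theorem~\ref{thm:1} in Section~2.
By linearity one may suppose that $\Im\psi=0$ on $L$. Averaging $\psi$ over the rotations about $L$ does not change it on $L$.
The imaginary part of the average is an axially symmetric solution vanishing on the axis, so it is zero.
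The average is then real-valued and satisfies \eqref{eq:S}, so it is zero too.

The interest of this theorem comes from passive imaging and from the Gelfand-Krein-Levitan problem at fixed energy.
There one seeks a potential $v$ from boundary values of $\Im R_v^+$, where $R_v^+$ is the outgoing Green function:
\begin{equation}\label{eq:G}
(-\Delta_x+v(x)-\kappa^2)R_v^+(x,y)=\delta(x-y),\qquad x,y\in\RR^3.
\end{equation}
For this problem and its background see \cite{B}, \cite{AHN1}, \cite{AHN2}, \cite{N}; for recent results with data on two surfaces see \cite{MH}.
The global uniqueness obtained in \cite{N} is recovered below as Theorem~\ref{thm:3}.

The results are stated in Section~2. The proof of Theorem~\ref{thm:1} consists of Subsections 3.1--3.3 and Section~4. Its consequences are proved in Sections 5 and~6.

\section{Main results}

Since \eqref{eq:H} and \eqref{eq:S} are linear, we state uniqueness for the difference $\psi$ of two radiation solutions.

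\begin{theorem}\label{thm:1}
Let $d\ge2$, let $\psi$ be a radiation solution in $\cU$, and let $L\subset\cU$ be a ray.
If $\Im\psi=0$ on a non-empty open interval $\Lambda$ of $L$, then $\psi=0$ on $L$.
Moreover, $\psi=0$ on every ray in $\cU$ that is collinear with $L$.
\end{theorem}

For $d=3$, the first assertion is Theorem~1 of \cite{N}.
For $d=2$, Theorem~\ref{thm:1} contains Theorem~1 of \cite{NN2} and shows that data on one of the two rays suffice.
For $d>3$, it gives the uniqueness expected in \cite{N}.

Our proof combines two classical facts: Rellich's lemma \cite{R}, and the determination of an axially symmetric solution by its values on the axis, for which see Henrici \cite{He} and Millar \cite{M}.
Each takes a few lines, and both are proved in Section~3.
Averaging over rotations is also a standard device. To our knowledge, it has not been applied to this problem before.

\begin{remark}\rm
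If only uniqueness is wanted, the argument of \cite{N} can be abridged by considering the first non-zero $f_j(\theta)$.
It still rests on the convergence of \eqref{eq:AW}, since an asymptotic series would only give rapid decay of $\psi$ along $L$.
The present proof uses neither this series nor even its leading term.
On the other hand, it does not yield the reconstruction formulas of \cite{N}.
\end{remark}

The next three statements are, for $d=3$, Theorem~2, Corollary~1 and Theorem~3 of \cite{N}.

\begin{theorem}\label{thm:2}
Let $\psi$ be a radiation solution in $\cU$, and let $X\subset\cU$ be a hyperplane.
If $\Im\psi=0$ on a non-empty open subset $\cD$ of $X$, then $\psi=0$ on $X$.
\end{theorem}

\begin{corollary}\label{cor:1}
If, in addition, $\RR^d\setminus\cU$ lies on one side of $X$, then $\psi=0$ in $\cU$.
\end{corollary}

The additional condition holds whenever $\RR^d\setminus\cU$ is connected, in particular for the exterior of a closed connected surface.

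\begin{theorem}\label{thm:3}
Let $\Omega\subset\RR^3$ be bounded, open and connected, let $X$ be a plane disjoint from $\overline\Omega$, and let $\cD$ be a non-empty open subset of $X$.
Let $v_1,v_2\in L^\infty(\RR^3)$ be complex-valued potentials supported in $\Omega$ and satisfying the solvability condition of Subsection~3.4 at a fixed $\kappa>0$.
If $\Im R_{v_1}^+=\Im R_{v_2}^+$ on $\cD\times\cD$, then $v_1=v_2$.
\end{theorem}

The closed analytic surfaces of Theorems 4 and 5 of \cite{N} are treated in Remark~\ref{rem:Y} of Section~6.

\section{Preliminaries}

We write $E_R=\{x\in\RR^d:\ |x|>R\}$, where $R>0$.

\subsection{Two standard properties}

Solutions of \eqref{eq:H} are real-analytic. Since $\kappa$ is real, their real and imaginary parts are again solutions.

Condition \eqref{eq:S} does not depend on the choice of Cartesian coordinates.
Indeed, radiation solutions satisfy $\nabla\psi=O(r^{(1-d)/2})$ (see \cite[Chapter~2]{CK}, \cite[Chapter~9]{Mc}), and moving the origin changes the vector $x/|x|$ only by $O(1/r)$.

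Both properties are used in \cite{N} as well.

\subsection{Rellich's lemma}

\begin{lemma}\label{lem:1}
A solution $w$ of the Helmholtz equation in $E_R$ is identically zero if
\begin{equation}\label{eq:R}
\int_{|x|=r}\bigl(|\partial_rw|^2+\kappa^2|w|^2\bigr)\,dS\to0\quad\mbox{as }r\to+\infty.
\end{equation}
In particular, a real-valued radiation solution in $E_R$ is identically zero.
\end{lemma}

\begin{proof}
We may assume that $w$ is real. For a real spherical harmonic $Y$ of degree $l$, put $a(r)=r^{(d-1)/2}\int_{\mathbb S^{d-1}}w(r\theta)Y(\theta)\,d\theta$. Then
\[
a''+\kappa^2a=\mu r^{-2}a,\qquad \mu=l(l+d-2)+(d-1)(d-3)/4.
\]
The energy ${\cal E}=(a')^2+\kappa^2a^2$ tends to zero by \eqref{eq:R} and the Cauchy-Schwarz inequality, and
\[
{\cal E}'=2\mu r^{-2}aa'\ge-|\mu|\kappa^{-1}r^{-2}{\cal E}.
\]
Thus ${\cal E}(r)e^{-|\mu|/(\kappa r)}$ is non-negative, non-decreasing and tends to zero, so it vanishes.
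Hence $a\equiv0$ for every $Y$, and $w\equiv0$.

For real $w$, the integrand in \eqref{eq:R} equals $|\partial_rw-i\kappa w|^2$, so \eqref{eq:S} implies \eqref{eq:R}.
\end{proof}

\subsection{Axially symmetric solutions}

Write $x=(x',z)\in\RR^{d-1}\times\RR$. We call the line $x'=0$ the axis, and we call a function axially symmetric if it depends only on $\rho=|x'|$ and $z$.

\begin{lemma}\label{lem:2}
An axially symmetric solution $u$ of the Helmholtz equation in $E_R$ that vanishes on an interval of the axis is identically zero.
\end{lemma}

\begin{proof}
The function $u(\rho,0,\dots,0,z)$ is analytic and even in $\rho$. Hence $u=\sum_{j\ge0}c_j(z)\rho^{2j}$ near an interior point of the interval, with $c_0=0$.
The equation $u_{\rho\rho}+(d-2)\rho^{-1}u_\rho+u_{zz}+\kappa^2u=0$ reads
\[
(2j+2)(2j+d-1)\,c_{j+1}=-c_j''-\kappa^2c_j,\qquad j\ge0.
\]
So all $c_j$ vanish, and $u=0$ near this point. Since $E_R$ is connected, $u\equiv0$ by analyticity.
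\end{proof}

\subsection{Some facts of scattering theory}

This subsection is needed only in Section~6. Let $v\in L^\infty(\RR^3)$ be supported in a bounded open set $\Omega$.
The outgoing Green function is defined by
\[
R_v^+(x,y)=R_0^+(x,y)-\int_\Omega R_0^+(x,p)v(p)R_v^+(p,y)\,dp,\quad
R_0^+(x,y)=\frac{e^{i\kappa|x-y|}}{4\pi|x-y|}.
\]
As in \cite{N}, the solvability condition is that this equation has a unique solution $R_v^+(\cdot,y)\in L^2(\Omega)$.
The following properties are then standard; see \cite[Chapter~8]{CK} for the theory of this integral equation.
\begin{itemize}
\item[(a)] $R_v^+(x,y)=R_v^+(y,x)$.
\item[(b)] $R_v^+(\cdot,y)-R_0^+(\cdot,y)$ belongs to $H^2_{loc}(\RR^3)$ and is a radiation solution outside the support of $v$.
\item[(c)] For $f\in L^2(\Omega)$, extended by zero, $\varphi=\int_\Omega R_v^+(\cdot,y)f(y)\,dy$ belongs to $H^2_{loc}(\RR^3)$, and $(-\Delta+v-\kappa^2)\varphi=f$.
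\end{itemize}
We also use the density theorem of Sylvester and Uhlmann \cite{SU}; see \cite{Ha} for the underlying construction with bounded potentials.
\begin{itemize}
\item[(d)] Let $B\subset\RR^3$ be a ball, and let $q_1,q_2,h\in L^\infty(B)$ be complex-valued.
If $\int_Bhu_1u_2\,dx=0$ for all solutions $u_j\in H^1(B)$ of $(-\Delta+q_j)u_j=0$, $j=1,2$, then $h=0$.
\end{itemize}

\section{Proof of Theorem 1}

Choose coordinates in which $L=\{(0,z):\ z>0\}$, and choose $R$ with $E_R\subset\cU$. By analyticity, $\Im\psi=0$ on all of $L$. Put
\begin{equation}\label{eq:w}
w(x',z)=\int_{O(d-1)}\psi(gx',z)\,dg,\qquad (x',z)\in E_R,
\end{equation}
where $dg$ is the invariant probability measure on the orthogonal group.
For $d=3$, this is the mean of $\psi$ over the circle about the axis that passes through $(x',z)$.

The maps $(x',z)\mapsto(gx',z)$ preserve $E_R$, commute with $\Delta$ and $\partial_r$, and fix each point of the axis.
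Therefore $w$ is an axially symmetric radiation solution in $E_R$, and
\begin{equation}\label{eq:axis}
w(0,z)=\psi(0,z),\qquad |z|>R.
\end{equation}

By \eqref{eq:axis}, the axially symmetric solution $\Im w$ vanishes on $L\cap E_R$. By Lemma~\ref{lem:2}, $\Im w\equiv0$.
Thus $w$ is a real-valued radiation solution, and $w\equiv0$ by Lemma~\ref{lem:1}.

Now \eqref{eq:axis} gives $\psi(0,z)=0$ for $|z|>R$. By analyticity, $\psi$ vanishes on every ray of the axis that lies in $\cU$, including $L$. \qed

\section{Proof of Theorem 2 and Corollary 1}

Theorem~\ref{thm:2} is deduced as in \cite{N}. Analyticity gives $\Im\psi=0$ on $X$, and every point of $X$ lies on a ray in $X$, to which Theorem~\ref{thm:1} applies.

For Corollary~\ref{cor:1}, choose coordinates with $X=\{z=0\}$ and $\{z\ge0\}\subset\cU$. Let $w$ be the odd extension in $z$ of $\psi|_{z\ge0}$.
On $X$ we have $\psi=0$, and hence $\partial_z^2\psi=0$ by \eqref{eq:H}. So $w$ is a $C^2$ radiation solution in all of $\RR^d$.
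Green's identity gives
\[
\Im\int_{|x|=r}\overline w\,\partial_rw\,dS=\Im\int_{|x|<r}\bigl(|\nabla w|^2-\kappa^2|w|^2\bigr)\,dx=0.
\]
The integral in \eqref{eq:R} therefore equals $\int_{|x|=r}|\partial_rw-i\kappa w|^2\,dS$, which tends to zero.
By Lemma~\ref{lem:1}, $w$ vanishes outside a ball. Thus $\psi$ vanishes on a non-empty open subset of $\cU$, and so in all of $\cU$. \qed

\section{Proof of Theorem 3}

Let $\cU$ be the unbounded component of $\RR^3\setminus\overline\Omega$. The connected set $\overline\Omega$ lies on one side of $X$, so the closed half-space on the other side lies in $\cU$, and Corollary~\ref{cor:1} is applicable.

Put $W=R_{v_1}^+-R_{v_2}^+$. By (b), each $W(\cdot,y)$ is a radiation solution in $\cU$.
Corollary~\ref{cor:1} gives $W=0$ on $\cU\times\cD$, and (a) gives $W=0$ on $\cD\times\cU$.
A second application of Corollary~\ref{cor:1} gives
\begin{equation}\label{eq:W}
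W=0\quad\mbox{on }\cU\times\cU.
\end{equation}

What remains is the known fixed-energy uniqueness (see \cite{N88}), which we obtain from (d) by the usual orthogonality argument.
Let $B$ be an open ball containing $\RR^3\setminus\cU$, let $h=v_2-v_1$ and $P_j=-\Delta+v_j-\kappa^2$, and let $u_j\in H^1(B)$ solve $P_ju_j=0$.
Integration by parts gives
\begin{equation}\label{eq:P}
\int_Bu_jP_j\varphi\,dx=0\quad\mbox{for all }\varphi\in H^2_{loc}(\RR^3)\mbox{ vanishing in }\cU.
\end{equation}
First take $j=1$ and $\varphi=W(\cdot,y)$ with $y\in\cU$, which is allowed by (b) and \eqref{eq:W}.
By \eqref{eq:G}, $P_1\varphi=hR_{v_2}^+(\cdot,y)$. Using (a), we conclude that
\[
\Phi(y)=\int_\Omega R_{v_2}^+(y,x)h(x)u_1(x)\,dx
\]
vanishes in $\cU$. Next take $j=2$ and $\varphi=\Phi$. By (c), $P_2\Phi=hu_1$, so \eqref{eq:P} gives $\int_Bhu_1u_2\,dx=0$. By (d), $h=0$. \qed

\begin{remark}\label{rem:Y}\rm
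Let ${\cal B}$ be a bounded domain with $\overline{\cal B}\subset\cU$ and with connected real-analytic boundary, and suppose that $\kappa^2$ is not a Dirichlet eigenvalue of $-\Delta$ in ${\cal B}$.
Let $\psi$ be a radiation solution with $\Im\psi=0$ on a non-empty open subset $\cD$ of $\partial{\cal B}$.
As in \cite{N}, $\Im\psi$ vanishes on $\partial{\cal B}$ by analyticity, then in ${\cal B}$ by uniqueness for the Dirichlet problem, and then in $\cU$ by analyticity.
Lemma~\ref{lem:1} and analyticity now give $\psi=0$ in $\cU$, without any use of rays or planes. This is Theorem~4 of \cite{N}.
Using it in place of Corollary~\ref{cor:1} in the proof above, for potentials supported in $\RR^3\setminus\overline{\cU}$, we obtain Theorem~5 of \cite{N}.
\end{remark}

\end{document}
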